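\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bbT}{\mathbb{T}}
\newcommand{\frakA}{\mathfrak{A}}
\newcommand{\frakB}{\mathfrak{B}}
\newcommand{\frakD}{\mathfrak{D}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\Flat}{\mathrm{flat}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\MSO}{\mathrm{MSO}}
\newcommand{\emptyseq}{\langle\rangle}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{Syntactic Tree Algebras without Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{infinite trees, tree algebras, syntactic congruences, pseudo-varieties}

\begin{abstract}
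We give a short proof that the syntactic congruence on a regular tree algebra
is a congruence. The game and the B\"uchi--Landweber Theorem used in the original
proof are replaced by a pigeonhole argument that works for every acceptance
condition. We deduce that regular languages of infinite trees have regular
syntactic algebras, and that the regular tree algebras form the only
pseudo-variety characterising these languages.
\end{abstract}

\maketitle

\section{Introduction}

To study a regular language by algebraic means, one usually begins with its
syntactic algebra. This algebra identifies two objects whenever no context can
tell them apart. For finite words it is immediate that this identification is
compatible with the product, since the factors of a product can be exchanged one
after the other. For infinite trees this reasoning breaks down, as a product may
have infinitely many different factors.

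Algebras for infinite trees were proposed, among others, by Boja\'nczyk and
Idziaszek~\cite{BI09} and by Blumensath~\cite{Bl11}. We work in the framework
of~\cite{Bl20}, which builds on the use of monads in~\cite{Bo15}. In this setting
finiteness conditions on an algebra do not force the languages it recognises to be
regular~\cite{BK19}. Blumensath therefore singled out the \emph{regular} tree
algebras and established the following result. (The terminology is explained in the
sections below.)

\begin{thm}[\cite{Bl20}]\label{Thm: main}
\leavevmode
\begin{enumerate}
\item[(a)] If\/ $\frakA$ is a regular tree algebra and $P \subseteq A_m$, the
  syntactic congruence~$\approx_P$ is a congruence on~$\frakA$.
\item[(b)] Every regular tree language has a syntactic algebra. This algebra is
  regular, and it is the smallest one recognising the language.
\item[(c)] The regular tree algebras form a pseudo-variety that characterises the
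  regular tree languages, and no other pseudo-variety does so.
\end{enumerate}
\end{thm}

The difficult part is~(a). Its proof in~\cite{Bl20}, which is credited there to
Boja\'nczyk and Klin, reduces the claim to products with finitely many different
factors. For this reduction one sets up a game that simulates two automata,
translates between winning strategies and pairs of trees, and invokes the
B\"uchi--Landweber Theorem~\cite{BL69} to obtain a strategy with finite memory.
The later treatment in \cite[Theorem~10.1]{Bl21} shows, in a more general setting,
that every tree can be replaced by a regular tree with the same product. Both
arguments thus produce a \emph{regular} tree, and so they have to do the work of
Rabin's theorem that every non-empty regular language contains one.

Our observation is that this work can be avoided. All one needs is a tree with
finitely many different \emph{labels,} and such a tree can be read off from any
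accepting run by the pigeonhole principle (Lemma~\ref{Lem: finitely many labels}).
There are no games or strategies, and the acceptance condition is never inspected.
The whole proof of~(a) consists of this lemma, the usual automaton for an inverse
morphism (Lemma~\ref{Lem: inverse morphisms}), and the proof of
Theorem~\ref{Thm: congruence}.

A second simplification is that the argument applies directly to free algebras.
For~(b) we therefore do not have to build a recognising algebra first, which
in~\cite{Bl20} takes a three-step construction from an $\omega$-semigroup and a
separate verification of associativity. Apart from generalities about free algebras
and quotients, the only result we quote is Rabin's equivalence of automata and
monadic second-order logic, which is already part of the definition of a regular
language in~\cite{Bl20}. Part~(a) does not need even that
(Remark~\ref{Rem: no Rabin}).

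Sections \ref{Sect: tree algebras}~and~\ref{Sect: regular} recall the definitions
and some routine facts. Parts (a)~and~(b) are proved in
Section~\ref{Sect: syntactic}, and part~(c) in Section~\ref{Sect: closure}.

\subsection*{Attributions}
The algebraic definitions and Theorem~\ref{Thm: main} are from~\cite{Bl20}. So are
the automaton in Lemma~\ref{Lem: inverse morphisms} (given there for finite
alphabets), the content of Lemmas \ref{Lem: regularity}~and~\ref{Lem: minimality},
and the outline of Section~\ref{Sect: closure}. We include proofs of all of them.
The plan of reducing to finitely many labels, together with step~(i) in the proof of
Theorem~\ref{Thm: congruence}, is due to Boja\'nczyk and Klin. Our contribution is
Lemma~\ref{Lem: finitely many labels} as a replacement for the game, and the
shortcuts resulting from it. The device in that lemma of recording only the
\emph{set} of states at the successors of a vertex is familiar from the automata of
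Janin and Walukiewicz~\cite{JW95}.

\section{Tree algebras}\label{Sect: tree algebras}

A \emph{ranked set}~$A$ is a disjoint union of sets~$A_n$, $n < \omega$, whose
elements are said to have \emph{arity}~$n$. Functions between ranked sets preserve
arities, and equivalence relations only relate elements of equal arity.

By $\bbT_n A$ we denote the set of all finite and infinite trees labelled by elements
of~$A$ and by \emph{variables} $x_0,\dots,x_{n-1}$ of arity~$0$, where no variable
occurs twice or at the root. The root is~$\emptyseq$, and a vertex $v \in \dom(t)$
whose label $t(v)$ has arity~$k$ has the successors $vi$, for $i < k$. The
sets~$\bbT_n A$ form a ranked set~$\bbT A$. We use three operations.
\begin{itemize}
\item For $f : A \to B$, the map $\bbT f : \bbT A \to \bbT B$ applies~$f$ to all labels
  other than variables.
\item $\sing : A \to \bbT A$ sends $a \in A_n$ to the tree $a(x_0,\dots,x_{n-1})$.
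\item $\Flat : \bbT\bbT A \to \bbT A$ glues the labels of a tree~$t$ together by
  replacing the leaf~$x_i$ of $t(v)$ with the root of $t(vi)$. If $x_i$ does not
  occur in $t(v)$, the subtree at~$vi$ is discarded. The variables of~$t$ itself are
  treated as one-vertex trees and keep their names.
\end{itemize}

\begin{defi}
A \emph{tree algebra} $\frakA = \langle A,\pi\rangle$ is a ranked set with a map
$\pi : \bbT A \to A$ such that $\pi \circ \sing = \id$ and
$\pi \circ \Flat = \pi \circ \bbT\pi$. A \emph{morphism} $\varphi : \frakA \to \frakB$
is a function with $\varphi \circ \pi = \pi \circ \bbT\varphi$.
\end{defi}

The algebra $\langle\bbT\Sigma,\Flat\rangle$ is free: for every function
$f : \Sigma \to A$, the map $\pi \circ \bbT f$ is the unique morphism
$\bbT\Sigma \to \frakA$ sending each $\sing(c)$ to $f(c)$
\cite[Proposition~4.1.4]{Bor94}. This gives the following \emph{lifting property.}
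If $\varphi : \bbT\Sigma \to \frakA$ is a surjective morphism, every morphism
$\psi : \bbT\Gamma \to \frakA$ can be written as $\varphi \circ \alpha$ with a
morphism $\alpha : \bbT\Gamma \to \bbT\Sigma$. Indeed, it suffices to choose for
$\alpha(\sing(c))$ any $\varphi$-preimage of $\psi(\sing(c))$.

An equivalence relation~$R$ on~$A$ is itself a ranked set. A tree $u \in \bbT R$ is
the same thing as two trees of the same shape whose corresponding labels are
equivalent. We denote these two projections by $u_0,u_1 \in \bbT A$. The
relation~$R$ is a \emph{congruence} on~$\frakA$ if
\[
  \langle\pi(u_0),\pi(u_1)\rangle \in R\,, \quad\text{for all } u \in \bbT R\,.
\]
As usual, the classes of a congruence form an algebra $\frakA/R$, and intersections of
congruences are congruences. A morphism~$\theta$ factorises through a surjective
morphism~$\psi$ with the same domain as soon as $\psi(a) = \psi(b)$ implies
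$\theta(a) = \theta(b)$.

A \emph{language} is a set $L \subseteq \bbT_m\Sigma$, where $\Sigma$ is finite and
$m < \omega$. A morphism $\varphi : \bbT\Sigma \to \frakA$ \emph{recognises}~$L$ if
$L = \varphi^{-1}[P]$ for some $P \subseteq A_m$, and we then say the same
of~$\frakA$.

\section{Regular tree algebras}\label{Sect: regular}

Our automata have finitely many states, but we allow them infinite alphabets and
arbitrary acceptance conditions.

\begin{defi}
An \emph{automaton} $\calA = \langle Q,\Sigma,\Delta,q_0,W\rangle$ consists of a finite
set~$Q$ of states, a ranked set~$\Sigma$, a state $q_0 \in Q$, a set
$W \subseteq Q^\omega$, and a set~$\Delta$ of \emph{transitions}
$\langle p,c,p_0,\dots,p_{n-1}\rangle$, where $p,p_i \in Q$ and $c$ is a letter or
variable of arity~$n$.

A \emph{run} on $t \in \bbT\Sigma$ is a map $\varrho : \dom(t) \to Q$ such that
\[
  \bigl\langle\varrho(v),\,t(v),\,\varrho(v0),\dots,\varrho(v(n-1))\bigr\rangle
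  \in \Delta
\]
for every vertex~$v$, where $n$ is the arity of $t(v)$, and such that the sequence of
states along every infinite branch lies in~$W$. The run is \emph{accepting} if
$\varrho(\emptyseq) = q_0$, and $\calA$ \emph{accepts}~$t$ if there is such a run.

We speak of a \emph{parity automaton} if, for some \emph{priority function}
$\Omega : Q \to \omega$, the set~$W$ consists of the sequences $(p_i)_i$ for which
$\liminf_i \Omega(p_i)$ is even.
\end{defi}

For any two automata over~$\Sigma$, there is a \emph{product automaton} accepting the
trees accepted by both. Its states are pairs of states, and the initial state, the
transitions, and the acceptance condition are checked in each component separately.

A language $L \subseteq \bbT_m\Sigma$ is \emph{regular} if it consists of those trees
in $\bbT_m\Sigma$ that are accepted by some fixed parity automaton. By Rabin's
Theorem \cite{Ra69,Th97}, a language is regular if, and only if, it is definable in
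monadic second-order logic ($\MSO$). In particular, the regular subsets of
$\bbT_m\Sigma$ are closed under boolean operations.

\begin{defi}
A tree algebra~$\frakA$ is \emph{finitary} if every~$A_n$ is finite and
$A = \pi[\bbT C]$ for some finite $C \subseteq A$. It is \emph{regular} if, in
addition, $C$ can be chosen such that all the languages $\pi^{-1}(a) \cap \bbT C$,
for $a \in A$, are regular.
\end{defi}

We need the standard construction for inverse morphisms, and the fact that it is
indifferent to the size of the alphabet. Fix a parity automaton~$\calA$. A
\emph{partial run} on $s \in \bbT_n\Sigma$ is defined like a run, except that no
transition is required at the variables. Its \emph{profile} is the tuple
$\langle p,e_0,\dots,e_{n-1}\rangle$, where $p$ is the state at the root and
\begin{itemize}
\item $e_i = \langle k,q\rangle$ if $x_i$ occurs at a leaf with state~$q$ and $k$ is
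  the least priority on the path from the root to that leaf, end points included;
\item $e_i = \bot$ if $x_i$ does not occur in~$s$.
\end{itemize}
Let $\Pi(s)$ be the set of profiles of all partial runs on~$s$.

\begin{lem}\label{Lem: inverse morphisms}
Let $\calA$ be a parity automaton over~$\Sigma$ and
$\alpha : \bbT\Gamma \to \bbT\Sigma$ a morphism, where $\Gamma$ may be infinite.
There is a parity automaton~$\calB$ over~$\Gamma$ that accepts a tree~$t$ if, and only
if, $\calA$ accepts $\alpha(t)$. Its transitions for a letter $c \in \Gamma_n$ depend
only on $n$ and $\Pi(\alpha(\sing(c)))$.
\end{lem}
\begin{proof}
Set $s_c := \alpha(\sing(c))$. The states of~$\calB$ are the pairs
$\langle k,q\rangle \in \Omega[Q] \times Q$, with priority~$k$, and a state~$\bot$ with
priority~$0$. The initial state is $\langle\Omega(q_0),q_0\rangle$ and the transitions
are
\begin{align*}
  &\bigl\langle\langle k,p\rangle,c,e_0,\dots,e_{n-1}\bigr\rangle
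    &&\text{for } \langle p,e_0,\dots,e_{n-1}\rangle \in \Pi(s_c)\,, \\
  &\bigl\langle\langle k,p\rangle,x_j\bigr\rangle
    &&\text{for } \langle p,x_j\rangle \in \Delta\,, \\
  &\langle\bot,c,\bot,\dots,\bot\rangle
    &&\text{for every letter or variable } c\,.
\end{align*}
The tree $\alpha(t)$ is obtained by replacing each letter~$c$ of~$t$ by~$s_c$ and
flattening. Thus it is glued from \emph{pieces} $s_{t(v)}$, one for each vertex~$v$
that carries a letter and is not discarded.

An accepting run of~$\calA$ on $\alpha(t)$ restricts to a partial run on every piece.
We label the root of~$t$ by the initial state, the discarded vertices by~$\bot$, and
every other vertex~$vi$ by the entry~$e_i$ of the profile at~$v$. Conversely, in an
accepting run of~$\calB$ on~$t$ the state~$\bot$ marks exactly the discarded vertices.
On each piece we choose a partial run whose profile is the one given by the
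transition at the corresponding vertex. These partial runs agree where the pieces are
glued, so they combine to a labelling of $\alpha(t)$.

In both directions the new labelling starts in the initial state and respects the
transitions. It remains to check the infinite branches. A branch of~$t$ through a
discarded vertex eventually has the constant priority~$0$. A branch of $\alpha(t)$ that
eventually stays in one piece satisfies the parity condition because the partial run
on that piece does. The remaining infinite branches of $t$~and~$\alpha(t)$ correspond
to each other. If such a branch of~$t$ has priorities $k_0,k_1,k_2,\dots$, its
counterpart is a concatenation of finite paths with least priorities
$k_1,k_2,\dots$\,. So the limit inferior is the same on both.
\end{proof}

\begin{lem}\label{Lem: regularity}
Let $\varphi : \bbT\Sigma \to \frakA$ be a surjective morphism, where $\Sigma$ and all
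sets~$A_n$ are finite. The following statements are equivalent.
\begin{enumerate}
\item[(1)] $\frakA$ is regular.
\item[(2)] Every fibre $\varphi^{-1}(a)$ is regular.
\item[(3)] Every language recognised by~$\frakA$ is regular.
\end{enumerate}
\end{lem}
\begin{proof}
Clearly (3) implies~(2). Assume~(2) and consider a morphism
$\psi : \bbT\Gamma \to \frakA$ with $\Gamma$ finite and a set $P \subseteq A_m$. By the
lifting property, $\psi = \varphi \circ \alpha$ for some morphism~$\alpha$. Hence
$\psi^{-1}[P] = \alpha^{-1}\bigl[\bigcup_{a \in P}\varphi^{-1}(a)\bigr]$ is regular by
Lemma~\ref{Lem: inverse morphisms}.

Thus (2) is equivalent to~(3) and does not depend on the choice of~$\varphi$. Finally,
$\frakA$ is generated by the finite set $\varphi[\sing[\Sigma]]$, and (1) is just~(2)
for the restriction of~$\pi$ to~$\bbT C$, for some finite generating set~$C$.
\end{proof}

\section{Syntactic algebras}\label{Sect: syntactic}

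A \emph{context} over an algebra~$\frakA$ is a tree $r \in \bbT(A \cup \{\Box\})$, where
the \emph{hole}~$\Box$ is a new letter of some arity~$n$. The hole may occur any
number of times, even infinitely often. For $a \in A_n$, let $r[a] \in A$ be the product
of the tree obtained by writing~$a$ into every hole.

\begin{defi}
The \emph{syntactic congruence} of a set $P \subseteq A_m$ is the equivalence relation
given, for $a,b \in A_n$, by
\[
  a \approx_P b \quad\text{iff}\quad
  r[a] \in P \Leftrightarrow r[b] \in P\,,
\]
for all contexts~$r$ of arity~$m$ whose hole has arity~$n$.
\end{defi}

The context $\sing(\Box)$ shows that $P$ is a union of $\approx_P$-classes. The
following theorem covers regular algebras and free algebras at the same time.

\begin{thm}\label{Thm: congruence}
Let $\varphi : \bbT\Sigma \to \frakA$ be a surjective morphism with $\Sigma$ finite, and
let $P \subseteq A_m$. If $\varphi^{-1}[P]$ is regular, then $\approx_P$ is a congruence
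on~$\frakA$.
\end{thm}

The proof rests on one combinatorial fact.

\begin{lem}\label{Lem: finitely many labels}
An automaton that accepts some tree $t \in \bbT_m\Gamma$ also accepts a tree
$t' \in \bbT_m\Gamma$ with only finitely many different labels.
\end{lem}
\begin{proof}
Fix an accepting run~$\varrho$ on~$t$. The \emph{type} of a vertex~$v$ is the pair
\[
  \bigl\langle\varrho(v),\ \{\,\varrho(w) \mid w \text{ a successor of } v\,\}\bigr\rangle\,.
\]
There are finitely many types. Let $F$ be the finite set consisting of the vertices
labelled by variables and their ancestors. For each type occurring outside of~$F$, we
fix one representative outside of~$F$. For $v \notin F$, let $v^*$ be the representative
of the type of~$v$. For $v \in F$, set $v^* := v$. Then only finitely many vertices are
of the form~$v^*$.

We construct~$t'$ from the root downwards, together with a map
$h : \dom(t') \to \dom(t)$. Start with $h(\emptyseq) := \emptyseq$. Once $v := h(w)$ is
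defined, set
\[
  t'(w) := t(v^*)\,,
\]
so that $w$ has as many successors as~$v^*$. For each of them, choose
\[
  \text{a successor $h(wi)$ of $v$} \quad\text{with}\quad
  \varrho(h(wi)) = \varrho(v^*i)\,.
\]
This is possible since $v$~and~$v^*$ have the same type. If $v \in F$, we take
$h(wi) := vi$.

The tree~$t'$ has finitely many labels. If $t'(w)$ is a variable, then $h(w) \in F$. As
$F$ is closed under ancestors, this implies $h(w) = w$ and $t'(w) = t(w)$. Hence no
variable occurs twice or at the root, that is, $t' \in \bbT_m\Gamma$.

Finally, $\varrho \circ h$ is an accepting run on~$t'$. It starts in the initial state.
At a vertex~$w$ it uses the transition that $\varrho$ uses at~$h(w)^*$. And since $h$
preserves the root and the successor relation, every sequence of states along an
infinite branch of~$t'$ also occurs along an infinite branch of~$t$.
\end{proof}

\begin{rem}
The label is borrowed from~$v^*$, but the construction continues below~$v$. This is
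why the acceptance condition plays no role. The tree~$t'$ need not be regular (that
is, have finitely many different subtrees), and in this generality it cannot be made
so: over two unary letters, a suitable one-element set~$W$ forces the input to be a
given sequence that is not ultimately periodic.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{Thm: congruence}]
Write $R$ for the relation~$\approx_P$ and set $L := \varphi^{-1}[P]$. In steps (i) and
(ii) we show that
\begin{equation}\label{Eq: star}\tag{$*$}
  \pi(u_0) \in P \quad\text{implies}\quad \pi(u_1) \in P\,,
  \qquad\text{for all } u \in \bbT_m R\,.
\end{equation}

(i) Suppose that only finitely many letters
$\langle a_1,b_1\rangle,\dots,\langle a_k,b_k\rangle$ occur in~$u$. Let
$t_j \in \bbT_m A$ be obtained from~$u$ by replacing $\langle a_i,b_i\rangle$ with~$b_i$
for $i \leq j$, and with~$a_i$ for $i > j$. Then $t_0 = u_0$ and $t_k = u_1$. The trees
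$t_{j-1}$~and~$t_j$ can differ only at the vertices where $u$ has the label
$\langle a_j,b_j\rangle$. Placing holes at these vertices, we get a context~$r$ with
$r[a_j] = \pi(t_{j-1})$ and $r[b_j] = \pi(t_j)$. Since $a_j \approx_P b_j$, it follows
that $\pi(t_{j-1}) \in P$ implies $\pi(t_j) \in P$. Hence $u$ satisfies~\eqref{Eq: star}.

(ii) The two maps $u \mapsto \pi(u_i)$ are morphisms $\bbT R \to \frakA$. By the lifting
property, there are morphisms $\alpha_0,\alpha_1 : \bbT R \to \bbT\Sigma$ with
$\varphi(\alpha_i(u)) = \pi(u_i)$. The counterexamples to~\eqref{Eq: star} form the set
\[
  \alpha_0^{-1}[L] \cap \alpha_1^{-1}[\bbT_m\Sigma \setminus L]\,.
\]
Both $L$ and its complement are regular. Applying Lemma~\ref{Lem: inverse morphisms}
twice and taking the product, we obtain an automaton over~$R$ that accepts a tree in
$\bbT_m R$ precisely if it is a counterexample. If there were one,
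Lemma~\ref{Lem: finitely many labels} would provide one with finitely many labels, in
contradiction to~(i). This proves~\eqref{Eq: star}.

(iii) Now let $u \in \bbT_n R$ be arbitrary and let $r$ be a context of arity~$m$ with a
hole of arity~$n$. In~$r$, replace every hole by~$u$ and every letter $a \in A$ by
$\sing(\langle a,a\rangle)$, and flatten the result. This yields a tree
$u' \in \bbT_m R$, and the two laws of a tree algebra give
$\pi(u'_i) = r[\pi(u_i)]$. By~\eqref{Eq: star}, $r[\pi(u_0)] \in P$ implies
$r[\pi(u_1)] \in P$. The converse follows as $R$ is symmetric. Therefore,
$\pi(u_0) \approx_P \pi(u_1)$.
\end{proof}

The first of the following two special cases is Theorem~\ref{Thm: main}\,(a).

\begin{cor}\label{Cor: congruence}
\leavevmode
\begin{enumerate}
\item[(a)] If\/ $\frakA$ is regular and $P \subseteq A_m$, then $\approx_P$ is a
  congruence on~$\frakA$.
\item[(b)] If $L \subseteq \bbT_m\Sigma$ is regular, then $\approx_L$ is a congruence
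  on~$\bbT\Sigma$.
\end{enumerate}
\end{cor}
\begin{proof}
For~(a), take for~$\varphi$ the restriction of~$\pi$ to~$\bbT C$, with $C$ as in the
definition of regularity. Then $\varphi^{-1}[P]$ is a finite union of regular fibres.
For~(b), take $\varphi := \id$.
\end{proof}

\begin{rem}\label{Rem: no Rabin}
In case~(a), the complement of $\varphi^{-1}[P]$ is also a finite union of regular
fibres. An automaton for a finite union just guesses at the root which of the given
automata to run. So the proof of~(a) uses neither Rabin's Theorem nor any form of
determinacy.
\end{rem}

The \emph{syntactic algebra} of a regular language $L \subseteq \bbT_m\Sigma$ is
$\bbT\Sigma/{\approx_L}$. We phrase its minimality in a form that can be reused in the
next section.

\begin{lem}\label{Lem: minimality}
Let $\varphi : \bbT\Sigma \to \frakA$ be a surjective morphism, $P \subseteq A_m$, and
$\psi : \bbT\Sigma \to \frakB$ a morphism recognising $\varphi^{-1}[P]$. Then
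$\psi(s) = \psi(t)$ implies $\varphi(s) \approx_P \varphi(t)$.
\end{lem}
\begin{proof}
Given a context~$r$ over~$\bbT\Sigma$ and a morphism~$\theta$ with domain~$\bbT\Sigma$,
let $r^\theta$ be the context obtained by applying~$\theta$ to all letters except the
hole. Then $\theta(r[s]) = r^\theta[\theta(s)]$. Hence $\psi(s) = \psi(t)$ implies
$\psi(r[s]) = \psi(r[t])$. Since $\psi$ recognises $\varphi^{-1}[P]$, it follows that
\[
  r^\varphi[\varphi(s)] \in P \quad\text{iff}\quad r^\varphi[\varphi(t)] \in P\,.
\]
As $\varphi$ is surjective, every context over~$\frakA$ is of the form~$r^\varphi$.
\end{proof}

We can now prove Theorem~\ref{Thm: main}\,(b).

\begin{thm}\label{Thm: syntactic algebra}
Let $L \subseteq \bbT_m\Sigma$ be regular. The algebra $\bbT\Sigma/{\approx_L}$ is
regular. The quotient map recognises~$L$, and it factorises through every surjective
morphism recognising~$L$. In particular, $\bbT\Sigma/{\approx_L}$ is a quotient of a
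subalgebra of every algebra recognising~$L$.
\end{thm}
\begin{proof}
The quotient map recognises~$L$ because $L$ is a union of $\approx_L$-classes. The
factorisation follows from Lemma~\ref{Lem: minimality} with $\varphi = \id$, and the
last claim by restricting a recognising morphism to its image.

For regularity, fix a parity automaton for~$L$ and apply
Lemma~\ref{Lem: inverse morphisms} to the morphism
$\Flat : \bbT\bbT\Sigma \to \bbT\Sigma$. The resulting automaton accepts a context~$r$
of arity~$m$ with the letter~$s$ in its holes precisely if $r[s] \in L$. Its
transitions for a letter $s \in \bbT_n\Sigma$ depend only on $n$ and $\Pi(s)$. Hence
\[
  \Pi(s) = \Pi(t) \quad\text{implies}\quad s \approx_L t\,,
  \qquad\text{for } s,t \in \bbT_n\Sigma\,.
\]
For fixed~$n$, there are finitely many possible profiles~$\delta$. Each of the sets
$\{\,s \in \bbT_n\Sigma \mid \delta \in \Pi(s)\,\}$ is $\MSO$-definable: with one
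existential set quantifier per state, a formula can express that there is a partial
run with profile~$\delta$. Consequently, $\approx_L$ has finitely many classes of
arity~$n$, and each of them, being a boolean combination of these sets, is regular. By
Lemma~\ref{Lem: regularity}, the quotient is regular.
\end{proof}

Together with Lemma~\ref{Lem: regularity} this yields the following.

\begin{cor}\label{Cor: characterises}
The languages recognised by regular tree algebras are exactly the regular ones.
\end{cor}

\section{Closure properties}\label{Sect: closure}

It remains to prove Theorem~\ref{Thm: main}\,(c). Let $A_{<n}$ be the set of elements
of arity less than~$n$, and let $\frakA|_{<n}$ be this set together with the
restriction of~$\pi$ to the trees in $\bbT A_{<n}$ of arity less than~$n$. An
algebra~$\frakA$ is a \emph{rank-limit} of a sequence $(\frakB^n)_{n<\omega}$ if
$\frakA|_{<n} \cong \frakB^n|_{<n}$ for every~$n$.

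\begin{defi}
A \emph{pseudo-variety} is a class~$\calC$ of finitary tree algebras that contains all
quotients of its members, all finitely generated subalgebras of finite (possibly
empty) products of its members, and all finitary rank-limits of sequences of its
members. It \emph{characterises} the regular languages if these are exactly the
languages recognised by members of~$\calC$.
\end{defi}

The restriction to finitary limits is implicit in~\cite{Bl20}, where all algebras in a
pseudo-variety are finitary and the limit is taken to be finitely generated.

\begin{thm}
The regular tree algebras form a pseudo-variety. It is the only one that characterises
the regular languages.
\end{thm}
\begin{proof}
All three closure properties follow from Lemma~\ref{Lem: regularity}.

For quotients, let $\theta : \frakA \to \frakB$ be a surjective morphism with $\frakA$
regular, and fix a surjective morphism $\varphi : \bbT\Sigma \to \frakA$ with $\Sigma$
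finite. Every~$B_n$ is finite, and every fibre of $\theta \circ \varphi$ is a finite
union of fibres of~$\varphi$. Hence $\frakB$ is regular.

Next, let $\frakA$ be a finitely generated subalgebra of a product
$\prod_{i<k}\frakB^i$ of regular algebras with projections~$p_i$, and fix a surjective
morphism $\varphi : \bbT\Sigma \to \frakA$ with $\Sigma$ finite. Every~$A_n$ is finite,
and the fibre of~$\varphi$ over $(b_i)_i \in A_n$ is the regular language
$\bbT_n\Sigma \cap \bigcap_{i<k}(p_i \circ \varphi)^{-1}(b_i)$.

Finally, let $\frakA$ be a finitary rank-limit of regular algebras~$\frakB^n$. Let $C$
be a finite generating set and $a \in A$. Choose~$n$ with
$C \cup \{a\} \subseteq A_{<n}$ and an isomorphism
$\iota : \frakA|_{<n} \to \frakB^n|_{<n}$. Then $\pi^{-1}(a) \cap \bbT C$ is the fibre
over $\iota(a)$ of the morphism $\bbT C \to \frakB^n$ induced by~$\iota$, and therefore
regular.

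So the regular algebras form a pseudo-variety, which characterises the regular
languages by Corollary~\ref{Cor: characterises}. Let $\calC$ be any pseudo-variety
doing so. Its members are regular by Lemma~\ref{Lem: regularity}. Conversely, let
$\frakA$ be regular and $\varphi : \bbT\Sigma \to \frakA$ a surjective morphism with
$\Sigma$ finite. By Corollary~\ref{Cor: congruence}, each relation
\[
  {\sim_n} := \bigcap_{a \in A_{<n}} {\approx_{\{a\}}}
\]
is a congruence on~$\frakA$. (The empty intersection relates all elements of equal
arity.) Since $\{a\}$ is a class of~$\approx_{\{a\}}$, the quotient map
$\frakA \to \frakA/{\sim_n}$ is bijective in all arities less than~$n$. Thus $\frakA$ is
a rank-limit of the algebras $\frakA/{\sim_n}$, and it suffices to show that these
belong to~$\calC$.

For each $a \in A_{<n}$, choose a morphism $\psi_a : \bbT\Sigma \to \frakB_a$ with
$\frakB_a \in \calC$ that recognises the regular language $\varphi^{-1}(a)$. The
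image~$\frakD$ of
\[
  \psi := \langle\psi_a\rangle_a : \bbT\Sigma \to \prod_{a \in A_{<n}}\frakB_a
\]
is finitely generated, so $\frakD \in \calC$. By Lemma~\ref{Lem: minimality},
$\psi(s) = \psi(t)$ implies $\varphi(s) \sim_n \varphi(t)$. Hence $\frakA/{\sim_n}$ is a
quotient of~$\frakD$ and belongs to~$\calC$.
\end{proof}

\section{Conclusion}

The syntactic congruence of a regular tree algebra is a congruence for an elementary
reason. The possible counterexamples are recognised by an automaton with finitely many
states, such an automaton cannot enforce infinitely many different labels, and finitely
many labels can be exchanged one at a time. The existence of regular recognisers and
the uniqueness of their pseudo-variety then follow by short arguments.

We have not revisited the further results of~\cite{Bl20} on computing syntactic
algebras and on deterministic algebras. Nor does our proof cover the more general
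setting of~\cite{Bl21}, where a variable may occur several times. There, flattening
copies subtrees, and a run may treat the copies differently, so that the construction
in Lemma~\ref{Lem: inverse morphisms} no longer applies. We do not know whether games
can be avoided in that case as well.

\end{document}
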